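\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathcal{C}_c^\infty}
\newcommand{\ip}[2]{\langle #1 \,|\, #2 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Id}{Id}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}

\title[Semiclassical measures of point-perturbations]{A short proof of the
invariance of semiclassical measures for point-perturbations of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

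\begin{document}

\begin{abstract}
Consider the Laplacian with finitely many point scatterers on a closed manifold
of dimension two or three. Verdasco proved that the semiclassical measures of
its eigenfunctions are probability measures on the unit cosphere bundle, and
that they are invariant under the geodesic flow if almost no geodesic leaving
the scatterers returns to them. The original proof rests on the asymptotics of
the spectral function due to H\"ormander, Safarov and Sogge--Zelditch. We give a
short proof that needs no spectral asymptotics. It uses one explicit spherical
wave, the basic semiclassical calculus, and the fact that a finite measure
gives no mass to a set with infinitely many disjoint translates of equal mass.
\end{abstract}

\maketitle

\section{Introduction}

High-energy eigenfunctions of the positive Laplacian $\Delta$ on a closed
Riemannian manifold $(M,g)$ are tied to the geodesic flow $\phi_t$ on $T^*M$,
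and this link is usually expressed through defect measures. Let $h_n\to0^+$,
let $(u_n)$ be bounded in $L^2(M)$, and let $\Op_h$ be a semiclassical
quantization. A measure $\mu$ on $T^*M$ is a \emph{semiclassical defect measure}
of $(u_n)$ if, along a subsequence,
\begin{equation}\label{eq:sdm}
  \ip{u_n}{\Op_{h_n}(a)u_n}\longrightarrow\int_{T^*M}a\,\dd\mu
  \qquad\text{for all } a\in\Cc(T^*M).
\end{equation}
When the $u_n$ are normalized eigenfunctions of $\Delta+V$ with eigenvalues
$h_n^{-2}$, and $V$ is smooth and real, $\mu$ is a $\phi_t$-invariant
probability measure on the unit cosphere bundle $S^*M$ \cite[Chapter~5]{Zw}.

This article concerns the case in which the potential is concentrated on a
finite set $Q\subset M$, and $d\coloneqq\dim M$ is $2$ or $3$. A
\emph{point-perturbation} of $\Delta$ on $Q$ is a self-adjoint extension of
$\Delta|_{\Cc(M\setminus Q)}$ in $L^2(M)$. As in \cite{V1}, these extensions are
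written $\Delta_{Q,L}$, where $L$ encodes the boundary conditions on $Q$. The
boundary conditions may vary with the energy, so we consider sequences with
\begin{equation}\label{eq:eigen}
  u_n\in\dom(\Delta_{Q,L_n}),\qquad h_n^2\Delta_{Q,L_n}u_n=u_n,\qquad
  \|u_n\|_{L^2(M)}=1,\qquad h_n\to0^+.
\end{equation}
The set $Q$ is called \emph{non-self-focal} if, for all $q,p\in Q$ (the case
$p=q$ included), the set
\[
  \mathcal L_{q,p}\coloneqq\{\xi\in S_q^*M:\ \exp_q(t\xi)=p\text{ for some }t>0\}
\]
has measure zero in the sphere $S_q^*M$. Our purpose is to give a simple proof
of the following theorem of Verdasco.

\begin{Theorem}[{\cite[Theorem~1.2]{V1}}]\label{thm:main}
Let $(M,g)$ be a closed Riemannian manifold of dimension $2$ or $3$, and let
$Q\subset M$ be finite. Let $\mu$ be a semiclassical defect measure of a
sequence satisfying \eqref{eq:eigen}.
\begin{enumerate}
\item The measure $\mu$ has mass one and is supported in $S^*M$.
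\item If $Q$ is non-self-focal, then $(\phi_t)_*\mu=\mu$ for all $t\in\mathbb R$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
In non-positive curvature the hypothesis of (2) holds for every finite $Q$
\cite[Remark~1.1]{V1}. It cannot be dropped: on $\mathbb S^2$ and $\mathbb S^3$,
non-invariant measures occur when $Q$ contains two antipodal points \cite{V2}.
\end{Remark}

\begin{Remark}
In \cite{V1} the theorem is deduced from a version in which non-self-focality is
replaced by a hypothesis on the spectral function. That version also follows
from our argument; see Remark~\ref{rmk:spectral}.
\end{Remark}

Point-perturbations of $\Delta$ were studied by Colin de Verdi\`ere \cite{CdV},
and \v{S}eba \cite{Se} proposed them as a model of quantum chaos. Most results
on their high-energy eigenfunctions concern flat tori. There, arithmetic methods
give equidistribution theorems \cite{RU,KU1,Ye}, as well as sequences that
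localize in momentum \cite{KU2}. Quasimodes for \v{S}eba billiards were
constructed in \cite{KMW}.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in
\cite{V1}. It expands Green's functions in eigenfunctions of $\Delta$ and
estimates the expansion one spectral window at a time. Item (1) then comes from
H\"ormander's bounds on the spectral function \cite{Ho}. Item (2) requires their
refinements by Sogge and Zelditch \cite{SZ} on the diagonal and by Safarov
\cite{Sa} off the diagonal. All three results rely on Fourier integral
operators.

We use none of them. An eigenfunction solves the Helmholtz equation with a point
source at each $q\in Q$, whose suitably normalized strength we call $b_q$. Near
$q$ we write down a Euclidean spherical wave $E_q$, and we use it twice. Its
imaginary part is smooth, and testing the equation against it expresses $b_q$
through the overlap of the eigenfunction with the waves $e^{\pm ir/h}$, where $r$
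is the distance to $q$. Hence $b_q$ is bounded, which gives (1). If $Q$ is
non-self-focal, almost every ray carrying these waves avoids $Q$ forever in one
time direction. A finite measure that is invariant outside $Q$ cannot charge
such rays, so $b_q\to0$. Subtracting $\sum_q b_qE_q$ then turns the eigenfunction
into an $o(h)$ quasimode of $\Delta$, which gives (2).

Several ideas are borrowed. The reduction to quasimodes of $\Delta$ and the
invariance outside $Q$ appear in \cite{V1}. The wave $E_q$ is the first term of
Hadamard's parametrix, with the amplitude left out. The use of defect measures
and recurrence to control a quantity attached to a point is due to Galkowski
\cite{Ga}, who built on \cite{GT} and reproved in this way the sup-norm bound of
\cite{SZ}; see also \cite{CG}. The asymptotic orthogonality of sequences with
mutually singular defect measures is classical \cite{Ge}, and is applied to
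zonal harmonics in \cite[Section~3]{V2}. A non-return hypothesis of the same kind
governs the Helmholtz equation with point sources in $\mathbb R^d$ \cite{Bo}. No
result of these papers is assumed below. What we add is the observation that
identity \eqref{eq:key} reduces the theorem to such soft arguments.

\subsection*{Outline of the paper}
Section~\ref{sec:pert} derives the equation satisfied by an eigenfunction.
Section~\ref{sec:quasi} introduces the spherical wave and the quasimodes.
Section~\ref{sec:sdm} lists the textbook facts on semiclassical analysis that we
need and proves Theorem~\ref{thm:main}.

\section{Point-perturbations and their eigenfunctions}\label{sec:pert}

We write $\ip{u}{v}=\int_M\bar uv$, the integral being taken against the
Riemannian volume, and $\|\cdot\|$ for the norm of $L^2(M)$. For $0<h\le1$ we set
\[
  P_h\coloneqq h^2\Delta-1,
\]
acting on distributions, and we denote by $H_h^s$ the Sobolev space with norm
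$\|(1+h^2\Delta)^{s/2}\,\cdot\,\|$. Constants $C$ depend only on $(M,g)$ and $Q$.

If $h^2\Delta_{Q,L}u=u$ and $\varphi\in\Cc(M\setminus Q)$, then
$\ip{u}{P_h\varphi}=0$, because $\Delta_{Q,L}$ is symmetric and agrees with
$\Delta$ on $\varphi$. Thus the eigenfunctions in \eqref{eq:eigen} satisfy
\begin{equation}\label{eq:helm}
  \|u\|=1,\qquad P_hu=0\quad\text{in }\mathcal D'(M\setminus Q),
\end{equation}
with $u=u_n$ and $h=h_n$. Nothing else about $\Delta_{Q,L}$ will be used. Note
that $\bar u$ satisfies \eqref{eq:helm} whenever $u$ does.

\begin{Lemma}\label{lem:source}
If $u$ satisfies \eqref{eq:helm}, there is a vector
$b=(b_q)_{q\in Q}\in\mathbb C^Q$ such that
\begin{equation}\label{eq:source}
  P_hu=h^{\frac{d+1}2}\sum_{q\in Q}b_q\delta_q\quad\text{in }\mathcal D'(M).
\end{equation}
Moreover, $\|P_hu\|_{H_h^{-2}}\le Ch^{1/2}|b|$.
\end{Lemma}

\begin{proof}
The distribution $P_hu$ lies in $H^{-2}$ and is supported in $Q$. In a chart
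centered at $q$, its part supported at $q$ has a polynomial Fourier transform
$T$, with $\int|T(\xi)|^2(1+|\xi|^2)^{-2}\,\dd\xi<\infty$. If $T\ne0$ this forces
$2\deg T+d<4$, so $T$ is constant. This proves \eqref{eq:source}. The estimate
follows from
\[
  \|\delta_q\|_{H_h^{-2}}^2\le C\int_{\mathbb R^d}(1+|h\xi|^2)^{-2}\,\dd\xi\le Ch^{-d}.
  \qedhere
\]
\end{proof}

We call $b$ the \emph{strength} of $u$.

\section{Approximation of eigenfunctions by quasimodes}\label{sec:quasi}

Let $\Phi(|x|)$ be the outgoing fundamental solution of the Helmholtz equation
with frequency one in $\mathbb R^d$:
\[
  \Phi(s)=\frac i4H_0^{(1)}(s)\quad(d=2),\qquad\qquad
  \Phi(s)=\frac{e^{is}}{4\pi s}\quad(d=3).
\]
It has the following properties.
\begin{itemize}
\item[($\Phi$1)] $\Phi''+\frac{d-1}s\Phi'+\Phi=0$ for $s>0$, and
$-|\mathbb S^{d-1}|\,s^{d-1}\Phi'(s)\to1$ as $s\to0$.
\item[($\Phi$2)] $\Im\Phi$ is a smooth function of $s^2$, and its value $c_d$ at
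$s=0$ is positive.
\item[($\Phi$3)] There is $\kappa\in\mathbb C$ such that, for all $s>0$,
\[
  |\Phi(s)|\le Cs^{\frac{1-d}2},\qquad
  \big|\Phi'(s)-\kappa s^{\frac{1-d}2}e^{is}\big|\le Cs^{-\frac{d+1}2}.
\]
\end{itemize}
For $d=3$ these are read off the formula. For $d=2$ they follow from Bessel's
equation and the standard facts $\Im\Phi=J_0/4$ and $\Phi'=-\frac i4H_1^{(1)}$,
together with $\Phi(s)=O(|\log s|)$ and $\Phi'(s)\sim-1/(2\pi s)$ as $s\to0$, and
\[
  H_j^{(1)}(s)=\Big(\frac2{\pi s}\Big)^{1/2}e^{i(s-j\pi/2-\pi/4)}\big(1+O(s^{-1})\big)
  \quad\text{as }s\to\infty;
\]
see \cite[\S\S10.6, 10.7, 10.17]{NIST}.

Fix $\eps>0$ smaller than the injectivity radius, and such that the balls
$B_q\coloneqq B(q,\eps)$, $q\in Q$, are disjoint. Fix a real function
$\chi\in\Cc([0,\eps))$ equal to $1$ near $0$. With $r=r_q$ the distance to $q$,
define the spherical wave
\[
  E_q\coloneqq h^{\frac{1-d}2}\chi(r)\,\Phi(r/h).
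\]

\begin{Lemma}\label{lem:wave}
There is a function $f_q\in L^2(B_q)$, independent of $h$, such that for
$0<h\le1$
\begin{equation}\label{eq:wave}
  P_hE_q=h^{\frac{d+1}2}\delta_q+hR_q,\qquad
  \|R_q-e^{ir/h}f_q\|\le Ch,\qquad\|E_q\|\le C.
\end{equation}
\end{Lemma}

\begin{proof}
In normal polar coordinates at $q$ the volume element is
$\Theta\,r^{d-1}\dd r\,\dd\omega$, where $\Theta(q)=1$ and
$\partial_r\log\Theta=O(r)$. In particular $r^{\frac{1-d}2}\in L^2(B_q)$, so the
bound on $\|E_q\|$ follows from ($\Phi$3). On radial functions,
\[
  \Delta=-\partial_r^2-\Big(\frac{d-1}r+\partial_r\log\Theta\Big)\partial_r.
\]
By ($\Phi$1), away from $q$ we therefore have $P_hE_q=hR_q$, where
\[
  R_q\coloneqq h^{\frac{1-d}2}\big[-\alpha\,\Phi'(r/h)+h\,\Delta(\chi(r))\,\Phi(r/h)\big],
  \qquad\alpha\coloneqq2\chi'(r)+\chi(r)\,\partial_r\log\Theta.
\]
Set $f_q\coloneqq-\kappa\,\alpha\,r^{\frac{1-d}2}$. Since $|\alpha|\le Cr$,
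property ($\Phi$3) gives $|R_q-e^{ir/h}f_q|\le Ch\,r^{\frac{1-d}2}$ on $B_q$,
which is the required estimate.

It remains to find the contribution of the point $q$. For
$\varphi\in\mathcal C^\infty(M)$, Green's formula reads
\[
  \int_{r>\eta}\big(E_q\,P_h\varphi-hR_q\,\varphi\big)
  =h^2\int_{r=\eta}\big(E_q\,\partial_r\varphi-\varphi\,\partial_rE_q\big).
\]
As $\eta\to0$ with $h$ fixed, the right-hand side tends to
$h^{\frac{d+1}2}\varphi(q)$, by ($\Phi$1) and ($\Phi$3).
\end{proof}

The next result says that the strength is detected by a single oscillating
function, and that it controls the distance from $u$ to a quasimode.

\begin{Theorem}\label{thm:quasi}
Let $0<h\le1$, and let $u$ satisfy \eqref{eq:helm} with strength $b$.
\begin{enumerate}
\item For every $q\in Q$,
\begin{equation}\label{eq:overlap}
  |b_q|\le C\Big(\big|\ip{e^{ir_q/h}f_q}{u}\big|+\big|\ip{e^{ir_q/h}f_q}{\bar u}\big|+h\Big).
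\end{equation}
In particular, $|b|\le C$.
\item The function $v\coloneqq u-\sum_{q\in Q}b_qE_q$ satisfies
\[
  \|u-v\|\le C|b|,\qquad\|P_hv\|\le Ch|b|.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) By ($\Phi$2), the function $\Im E_q$ belongs to $\Cc(B_q)$ and takes the
value $c_dh^{\frac{1-d}2}$ at $q$. Taking imaginary parts in \eqref{eq:wave}
gives $P_h\Im E_q=h\Im R_q$. We test \eqref{eq:source} against $\Im E_q$ and
divide by $h$, obtaining
\begin{equation}\label{eq:key}
  c_d\,b_q=\int_Mu\,\Im R_q.
\end{equation}
The modulus of the right-hand side is at most
$\frac12\big(|\ip{R_q}{u}|+|\ip{R_q}{\bar u}|\big)$. By \eqref{eq:wave},
replacing $R_q$ with $e^{ir_q/h}f_q$ costs $O(h)$.

(2) The Dirac masses in \eqref{eq:source} and \eqref{eq:wave} cancel, so
$P_hv=-h\sum_qb_qR_q$. Both $\|E_q\|$ and $\|R_q\|$ are bounded by
Lemma~\ref{lem:wave}.
\end{proof}

\section{Properties of the defect measures}\label{sec:sdm}

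Let $\pi\colon T^*M\to M$ be the projection and $H\coloneqq\frac12|\xi|_x^2$, so
that $\frac{\dd}{\dd t}a\circ\phi_t=\{H,a\circ\phi_t\}$. The principal symbol of
$P_h$ is $2H-1$. All test symbols will be real, and we choose $\Op_h$ so that
real symbols give symmetric operators; this choice does not affect
\eqref{eq:sdm}. We use three textbook facts, for which we refer to
\cite[Chapters~4 and~14, and \S5.1]{Zw} and \cite[Appendix~E]{DZ}.
\begin{itemize}
\item[(S1)] If $a$ is a symbol of order $m$, then $\Op_h(a)\colon H_h^m\to L^2$
is bounded uniformly in $h$. If $a\in\Cc(T^*M)$, it is smoothing. Principal
symbols multiply under composition, and $\frac ih[\,\cdot\,,\cdot\,]$ corresponds
to the Poisson bracket. An operator of order $0$ is determined by its principal
symbol up to $O_{L^2\to L^2}(h)$.
\item[(S2)] Every sequence with $\|u_n\|=1$ has a subsequence for which
\eqref{eq:sdm} holds, with $\mu$ a positive measure of mass at most $1$. By (S1),
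\eqref{eq:sdm} implies $\|\Op_{h_n}(a)u_n\|\to\|a\|_{L^2(\mu)}$.
\item[(S3)] If $S$ is smooth and real on an open set $U\subset M$ and
$f\in\Cc(U)$, then $e^{iS/h_n}f$ satisfies \eqref{eq:sdm} with the measure $\nu$
given by $\int a\,\dd\nu=\int_Ua(x,\dd S(x))\,|f(x)|^2$.
\end{itemize}

Theorem~\ref{thm:main} is the combination of items (1) and (3) of
Theorem~\ref{thm:measures} with Proposition~\ref{prop:decay}. In both statements,
$(u_n)$ is any sequence satisfying \eqref{eq:helm} with $h=h_n\to0^+$, and $b_n$
is the strength of $u_n$. In the proofs we write $h$ for $h_n$.

\begin{Theorem}\label{thm:measures}
Let $\mu$ be a semiclassical defect measure of $(u_n)$.
\begin{enumerate}
\item The measure $\mu$ has mass one and is supported in $S^*M$.
\item Let $t>0$, and let $Z\subset T^*M$ be a Borel set such that $\pi(\phi_sZ)$
does not meet $Q$ for $0\le s\le t$. Then $\mu(\phi_tZ)=\mu(Z)$.
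\item If $b_n\to0$, then $\mu$ is invariant under the geodesic flow.
\end{enumerate}
\end{Theorem}

\begin{proof}
We pass to a subsequence for which \eqref{eq:sdm} holds.

\textbf{Proof of item (1).} Let $a\in\Cc(T^*M)$ equal $1$ near $S^*M$. The symbol
$c\coloneqq(1-a)/(2H-1)$ has order $-2$, and
$\Id-\Op_h(a)=\Op_h(c)P_h+O_{L^2\to L^2}(h)$. By Lemma~\ref{lem:source} and
Theorem~\ref{thm:quasi}(1),
\[
  \|u_n-\Op_h(a)u_n\|=O\big(\|P_hu_n\|_{H_h^{-2}}+h\big)=O(h^{1/2}).
\]
Hence $\int a\,\dd\mu=1$. Letting $a$ decrease to the indicator function of
$S^*M$, we get $\mu(S^*M)=1$, and the total mass is at most $1$ by (S2).

\textbf{Proof of items (2) and (3).} Let $a\in\Cc(T^*M)$, let
$\psi\in\mathcal C^\infty(M;\mathbb R)$ equal $1$ near $\pi(\supp a)$, and put
$A\coloneqq\psi\Op_h(a)\psi$. This operator is symmetric and smoothing, and
$\frac ih[P_h,A]=2\Op_h(\{H,a\})+O_{L^2\to L^2}(h)$. So for any bounded sequence
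$(y_n)$ in $L^2$ satisfying \eqref{eq:sdm} with the measure $\mu$,
\begin{equation}\label{eq:comm}
  \int\{H,a\}\,\dd\mu=-\lim_{n\to\infty}\frac1h\Im\ip{P_hy_n}{Ay_n},
\end{equation}
where the bracket pairs a distribution with a smooth function.

Suppose first that $\pi(\supp a)$ does not meet $Q$. Take
$\psi\in\Cc(M\setminus Q)$ and $y_n=u_n$. Then $Au_n\in\Cc(M\setminus Q)$, so
\eqref{eq:comm} vanishes by \eqref{eq:helm}. Now let $\Omega$ be the open set of
those $\rho\in T^*M$ with $\pi(\phi_s\rho)\notin Q$ for $0\le s\le t$. For
$a\in\Cc(\Omega)$ and $0\le s\le t$, the support of $a\circ\phi_{-s}$ lies over
$M\setminus Q$. Therefore
\begin{equation}\label{eq:flow}
  \frac{\dd}{\dd s}\int a\circ\phi_{-s}\,\dd\mu=-\int\{H,a\circ\phi_{-s}\}\,\dd\mu=0.
\end{equation}
The finite measures $Z\mapsto\mu(\phi_tZ)$ and $\mu$ thus agree on $\Omega$,
which is (2).

If $b_n\to0$, Theorem~\ref{thm:quasi}(2) provides functions $v_n$ with
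$\|u_n-v_n\|\to0$ and $\|P_hv_n\|=o(h)$. Taking $\psi=1$ and $y_n=v_n$, we see
that \eqref{eq:comm} vanishes for every $a\in\Cc(T^*M)$. Then \eqref{eq:flow}
holds for all $a$ and all $s$, which is (3).
\end{proof}

\begin{Prop}\label{prop:decay}
If $Q$ is non-self-focal, then $b_n\to0$.
\end{Prop}

\begin{proof}
Fix $q\in Q$ and $f\in L^2(B_q)$, and set $w_n\coloneqq e^{ir_q/h}f$. We show that
\begin{equation}\label{eq:orth}
  \ip{w_n}{u_n}\longrightarrow0.
\end{equation}
This suffices: $(\bar u_n)$ also satisfies \eqref{eq:helm}, so \eqref{eq:orth}
holds for it too, and \eqref{eq:overlap} gives the result. By density we may
assume that $f\in\Cc(B_q\setminus\{q\})$. Since it is enough to find, in each
subsequence, a further subsequence satisfying \eqref{eq:orth}, we may also assume
that \eqref{eq:sdm} holds with some measure $\mu$.

Let $D\coloneqq S_q^*M\setminus\bigcup_{p\in Q}\mathcal L_{q,p}$ be the set of
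directions that never come back to $Q$. It is a Borel set, because each
$\mathcal L_{q,p}$ is $\sigma$-compact, and it has full measure by hypothesis.
Consider the Borel set
\[
  W\coloneqq\{\phi_s(q,\xi):\ \xi\in D,\ 0<s<\eps\}.
\]
The sets $\phi_{k\eps}W$, $k=0,1,2,\dots$, are pairwise disjoint. Indeed, if
$\phi_s(q,\xi)=\phi_{s'}(q,\xi')$ with $s>s'$, then $\phi_{s-s'}(q,\xi)$ lies over
$q$, so $\xi\notin D$. Forward trajectories from $W$ avoid $Q$, so all these sets
have the same measure by Theorem~\ref{thm:measures}(2). As $\mu$ is finite,
\[
  \mu(W)=0.
\]

On the other hand, the defect measure $\nu$ of $(w_n)$, given by (S3), is carried
by $W$. Indeed, if $x=\exp_q(s\xi)$ with $\xi\in S_q^*M$ and $0<s<\eps$, then
$(x,\dd r_q(x))=\phi_s(q,\xi)$ by Gauss's lemma, and $\xi\in D$ for almost every
$x\in B_q$.

For real $a\in\Cc(T^*M)$ we have
\[
  |\ip{w_n}{u_n}|\le\|w_n-\Op_h(a)w_n\|+\|f\|\,\|\Op_h(a)u_n\|.
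\]
Expanding the square of the first term, and using
$\nu(T^*M)=\|f\|^2=\|w_n\|^2$, we obtain
\[
  \limsup_{n\to\infty}|\ip{w_n}{u_n}|\le\|1-a\|_{L^2(\nu)}+\|f\|\,\|a\|_{L^2(\mu)}.
\]
Let $a$ tend to the indicator function of $W$ in $L^2(\mu+\nu)$. Both terms tend
to zero, which proves \eqref{eq:orth}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{Remark}\label{rmk:spectral}
Let $\Pi$ be the spectral projector of $\sqrt\Delta$ on $(h^{-1},h^{-1}+\gamma]$.
The hypothesis of \cite[Theorem~4.1(2)]{V1} is that, for each $\gamma>0$, the
matrix $(h^{d-1}\Pi(p,q))_{p,q\in Q}$ tends to $c_0\gamma\Id$ as $h\to0$, where
$c_0>0$ depends only on $d$. This also forces $b_n\to0$. Indeed, applying $\Pi$
to \eqref{eq:source} gives
\[
  h^2\big(c_0\gamma+o(1)\big)|b_n|^2=\|P_h\Pi u_n\|^2\le(2h\gamma+h^2\gamma^2)^2,
\]
so $\limsup|b_n|^2\le4\gamma/c_0$ for every $\gamma>0$. Invariance under this
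hypothesis therefore follows from Theorem~\ref{thm:measures}(3).
\end{Remark}

\end{document}
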